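\documentclass[twoside,amsmath,amssymb]{revtex4}
\newcommand{\oB}{\overline{B}}
\newcommand{\oG}{\overline{G}}
\newcommand{\p}{\partial}
\newcommand{\MSbar}{\overline{\mbox{MS}}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Str}{\mathop{\rm Str}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\begin{document}
\title{{\Large Asymptotic freedom and reduction of couplings for non-Abelian gauge invariant actions with a mass parameter}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local gauge invariant action obtained from the mass operator
$F_{\mu\nu}(D^2)^{-1}F_{\mu\nu}$ is renormalizable only if a quartic
tensor coupling and two mass couplings are added. Capri et al.\ asked
whether these can be expressed through the gauge coupling. We answer
this question for the tensor coupling, for every compact simple gauge
group and every asymptotically free quark content. Except for $SU(2)$
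with at most three flavors, it can be eliminated to all orders, with a
real solution and a positive quartic potential, so that the model is
asymptotically free in all its couplings. In the exceptional case every
one loop trajectory has a Landau pole. We also derive the running of
the mass couplings, and find that eliminating them in pure Yang-Mills
theory produces a tachyon. We then give a first order action with the
same quadratic mass term which has neither defect. It is polynomial,
renormalizable to all orders without any quartic coupling, and for every
gauge group it reduces to a model with one coupling, one mass and no
tree level tachyon.
\end{abstract}
\maketitle

\section{Introduction.}
Asymptotic freedom \cite{af} makes Yang-Mills theories calculable at
short distances. At long distances, dimension two condensates
\cite{gsz} and massive descriptions of the gluon propagator \cite{tw}
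suggest that a mass scale enters the gluon sector. One would like to
introduce such a scale while keeping gauge invariance, renormalizability
and the good ultraviolet behavior.

No local gauge invariant operator of dimension two can be made from the
gluon field. Capri et al.\ \cite{c1,c2} therefore studied the nonlocal
term $-\frac{m^2}{4}\int F_{\mu\nu}(D^2)^{-1}F_{\mu\nu}$, used before in
three dimensions \cite{jp}. With commuting and anticommuting adjoint
tensor fields they obtained the action
\begin{align}
S_{cl}=\int d^4x\Big[&\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}
+\tfrac{im}{4}(B-\oB)^a_{\mu\nu}F^a_{\mu\nu}
+\tfrac14\big(\oB_{\mu\nu}D^2B_{\mu\nu}-\oG_{\mu\nu}D^2G_{\mu\nu}\big)\nonumber\\
&-\tfrac38m^2\lambda_1\,\mathcal{Y}^{aa}
+\tfrac{1}{32}m^2\lambda_3(\oB^a_{\mu\nu}-B^a_{\mu\nu})^2
+\tfrac{1}{16}\lambda^{abcd}\,\mathcal{Y}^{ab}\mathcal{Y}^{cd}\Big]\;,
\qquad \mathcal{Y}^{ab}=\oB^a_{\mu\nu}B^b_{\mu\nu}-\oG^a_{\mu\nu}G^b_{\mu\nu}\;.
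\label{scl}
\end{align}
It is renormalizable to all orders in the linear covariant gauges, and
for $m=0$ it is equivalent to Yang-Mills theory. The anomalous dimension
of $m$ was found at two loops in \cite{c2} and at three loops by Ford
and Gracey \cite{fg}. The model is not unitary \cite{dvv}, and we treat
it as a Euclidean field theory.

The couplings $\lambda^{abcd}$, $\lambda_1$ and $\lambda_3$ are generated
by quantum corrections. The asymptotic freedom noted in \cite{c2,dvv}
concerns $g$ alone, and the fate of $\lambda^{abcd}$ was not determined.
In \cite{c2} it was proposed to write the extra couplings as series in
$g^2$, following Zimmermann and Oehme \cite{zo}, and it was left open
whether real solutions exist. To our knowledge this has remained open.
The closest results concern ordinary scalar fields \cite{cel}, in
particular adjoint multiplets with many colors \cite{fs}.

Other gauge invariant mass terms have been considered. The operator
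$A^2_{\min}$ has a renormalizable local form without extra couplings
\cite{ah}, but that action is not polynomial and contains a
dimensionless field. The proposal \cite{scl} uses self-dual and
anti-self-dual tensors with a second order kinetic term, together with
scalars that have their own quartic coupling. A coupling to flat
connections was suggested in \cite{niemi}.

In section II we recall what is needed about (\ref{scl}). In section III
we write the flow of the tensor coupling in a form valid for all simple
groups, and we compute the running of $\lambda_1$ and $\lambda_3$.
Section IV contains the reduction of the tensor coupling to all orders
(Theorem I) and of the mass couplings (Theorem II). In section V we
construct an action that needs no tensor coupling (Theorem III). We
conclude in section VI. All statements are perturbative.

\section{Survey of the model and of its renormalization.}
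\subsection{The model in real variables.}
The gauge group is compact and simple, with dimension $N$ and adjoint
Casimir $C$. We include $N_f$ massless Dirac quarks and set
\begin{equation}
a=\frac{g^2}{16\pi^2}\;,\qquad b_0=\frac{11}{3}C-\frac43T_FN_f>0\;,\qquad
\omega=12-\frac{2b_0}{C}\;,\qquad\mbox{so that}\quad \frac{14}{3}\le\omega<12\;.
\end{equation}
Our convention is $D_\mu B^a=\p_\mu B^a+gf^{abc}A^b_\mu B^c$, with the
corresponding $F_{\mu\nu}$.

The kinetic term in (\ref{scl}) is positive for $B=\phi+i\phi'$ and
$\oB=-\phi+i\phi'$ with real $\phi,\phi'$. Let $i$ label the six pairs
$\mu<\nu$. We collect $\phi_i$, $\phi_i'$ and the twelve anticommuting
components in one field $\Phi$, with
$\Phi^a\cdot\Phi^b=-\frac14(\mathcal{Y}^{ab}+\mathcal{Y}^{ba})$. Then
\begin{align}
S_{cl}&=\int d^4x\Big[\tfrac14F^2+\tfrac12D_\mu\Phi^a\cdot D_\mu\Phi^a+im\,\phi^a_iF^a_i+U\Big]\;,\nonumber\\
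U&=\tfrac12m^2\big(k_1\,\Phi^a\cdot\Phi^a+k_3\,\phi^a_i\phi^a_i\big)
+\frac{16\pi^2}{8}\Lambda^{abcd}(\Phi^a\cdot\Phi^b)(\Phi^c\cdot\Phi^d)\;,
\label{real}
\end{align}
where $k_1=\frac32\lambda_1$, $k_3=\frac12\lambda_3$, and $\Lambda$ is
proportional to $\lambda$. It is an invariant tensor with
$\Lambda^{abcd}=\Lambda^{bacd}=\Lambda^{cdab}$. A closed loop of the
index of $\Phi$ gives $12-12=0$, as in the supersymmetric description of
polymers \cite{ps}. The transverse gluon propagator at tree level is
\begin{equation}
\frac{p^2+km^2}{p^2\,[\,p^2+(1+k)m^2\,]}\;,\qquad k=k_1+k_3\;.\label{prop}
\end{equation}

\subsection{The known renormalization group functions.}
We take the following from \cite{c1,c2}. The model is renormalizable to
all orders. In the $\MSbar$ scheme, the $\beta$-function of $a$ is that
of the theory without $\Phi$. With a dot for $\mu\,d/d\mu$, one has at
one loop $\dot a=-2b_0a^2$, $\dot m=-b_0a\,m$ and
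\begin{align}
\dot\Lambda^{abcd}&=2Q(\Lambda)^{abcd}-12Ca\Lambda^{abcd}
+a^2\big[12d_A^{abcd}+C(f^{ace}f^{bde}+f^{ade}f^{bce})\big]\;,\label{beta}\\
Q(\Lambda)^{abcd}&=\Lambda^{abpq}\Lambda^{cpdq}+\Lambda^{apbq}\Lambda^{cdpq}
+\Lambda^{apcq}\Lambda^{bpdq}+\Lambda^{apdq}\Lambda^{bpcq}\;.\label{Q}
\end{align}
Here $d_A$ is the symmetrized trace of four adjoint generators. The
results of \cite{c2,fg} are quoted for the coupling $8\Lambda$, and we
have used the Jacobi identity to make the last term manifestly
symmetric. Equation (\ref{beta}) is also the general formula of
\cite{cel} with the index loop set to zero.

We write $\Lambda=aC\ell$ and let a prime denote $d/d\tau$, where
$d\tau=aC\,d\ln\mu$. At one loop $\tau\to\infty$ as $\mu\to\infty$.

\section{One loop calculations.}
\subsection{The color algebra.}
In this subsection we rescale $f^{abc}$ so that $C=1$. We regard the
couplings as operators on the symmetric square of the Lie algebra, and
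define
\begin{gather}
n=\frac{1}{N+2}\;,\qquad\rho=\frac{N+2}{N-1}\;,\qquad
E=\delta^{ab}\delta^{cd}\;,\qquad
I=\tfrac12(\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc})\;,\nonumber\\
R=\tfrac12(f^{ace}f^{bde}+f^{ade}f^{bce})\;,\qquad
T=d_A-\tfrac56n(E+2I)\;.
\end{gather}
The tensor $T$ is totally symmetric and traceless, and $I$ is the unit
operator. One has
\begin{equation}
E^2=NE\;,\qquad ER=E\;,\qquad ET=0\;,\qquad
R^2=d_A+\tfrac16R=T+\tfrac16R+\tfrac56n(E+2I)\;.\label{p1}
\end{equation}
The flow (\ref{beta}) therefore reads
\begin{equation}
\ell'=\cF(\ell)\equiv2Q(\ell)-\omega\ell+12R^2\;.\label{flow}
\end{equation}

We use Vogel's description of the symmetric square \cite{vogel,ik}. On
the complement of the singlet, $\prod_{j=1}^3(R-r_j)=0$, where
$\sum r_j=\frac12$ and $N=-\prod(1-r_j)/r_j$. For the classical groups
the triple $(r_1,r_2,r_3)$ is
\begin{equation}
SU(t):\ \Big(\!-\frac1t,\frac1t,\frac12\Big)\;,\qquad
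SO(t+2):\ \Big(\!-\frac1t,\frac2t,\frac{t-2}{2t}\Big)\;,\qquad
Sp(2t-2):\ \Big(\!-\frac1t,\frac1{2t},\frac{t+1}{2t}\Big)\;.
\end{equation}
Except for $SO(8)$, distinct irreducible components have distinct
eigenvalues of $R$. Thus $E,I,R,T$ span all admissible couplings. For
$SO(8)$ there are two more, which we treat in section IV. For $SU(2)$,
$SU(3)$, $SO(8)$ and the exceptional groups, $T=0$.

Put $\epsilon=\frac1{18}-(r_1r_2+r_2r_3+r_3r_1)-\frac53n$. The cubic
identity is equivalent to the first of the relations
\begin{align}
RT&=\tfrac13T+\epsilon\,[R-n\rho(E-I)]\;,\nonumber\\
T^2&=\big(\tfrac1{18}+\epsilon-\tfrac53n\big)T
+\epsilon\Big[\frac{\rho}{3}R+\frac n6(5-7\rho)E+\frac n6(10+\rho)I\Big]\;.\label{p2}
\end{align}
The second follows from the first and from (\ref{p1}). Its trace is
$\Tr T^2=\frac34\epsilon N(N-3)/(N-1)$. Hence for $N>3$ we have
$\epsilon\ge0$, with equality precisely when $T=0$.

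For $SU(t)$, and for $SO(t+2)$ with $t\ge6$, the triples above give
$\epsilon<\frac1{18}$. For $SO(7)$, $\epsilon<0.01$. For $Sp(2t-2)$,
\[
\epsilon=\frac1{18}+\frac{t+3}{4t^2}-\frac{5}{3(2t^2-3t+3)}<\frac1{18}+\frac1{4t}\;,
\]
which is below $\frac1{10}$ for $t\ge6$. For $t=3,4,5$ the values are
$0.083$, $0.092$ and $0.092$. Every group other than $SU(2)$ thus falls
in one of two cases:
\begin{equation}
\mbox{(a)}\ \ \epsilon=0,\ n\le\tfrac1{10}\;;\qquad\qquad
\mbox{(b)}\ \ 0<\epsilon\le\tfrac1{10},\ n\le\tfrac1{12},\ 1<\rho\le\tfrac43\;.
\label{cases}
\end{equation}

To evaluate $Q$, let
$\tilde\ell^{abcd}=\frac12(\ell^{acbd}+\ell^{adbc})$. Then
$\tilde E=I$, $\tilde I=\frac12(E+I)$, $\tilde R=-\frac12R$ and
$\tilde T=T$. Take $\ell=uE+vI+wR+xT$. The first two terms of (\ref{Q})
give $2\ell\tilde\ell$. The last two contain the square of
$\ell^{apcq}$, viewed as an operator from the pair $pq$ to the pair $ac$.
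This operator equals $\tilde\ell$ on symmetric tensors. On antisymmetric
tensors it equals $u-\frac12v+\frac34w\,f^{ace}f^{pqe}$, where
$f^{ace}f^{pqe}$ is the projector on the adjoint. It follows that
\begin{equation}
Q(\ell)=2\ell\tilde\ell+2\widetilde{(\tilde\ell^{\,2})}
+(u-\tfrac12v)^2(E-I)+\big[3w(u-\tfrac12v)+\tfrac98w^2\big]R\;.\label{Q2}
\end{equation}
We now set
\begin{equation}
v=-nV\;,\qquad w=-W\;,\qquad x=-X\;,\qquad\zeta=12u-\omega\;.
\end{equation}
Inserting (\ref{p1}) and (\ref{p2}) in (\ref{Q2}), the flow (\ref{flow})
becomes
\begin{align}
u'=\cF_u&=8u^2-[\omega+2(1-n)V-2W]\,u+nH\;,\nonumber\\
V'=\cF_V&=[\zeta-(1+2n)V+2W]\,V-20-\Theta\;,\nonumber\\
W'=\cF_W&=[\zeta+2nV-\tfrac{11}{6}W-4\epsilon X]\,W-2-\tfrac23\rho\epsilon X^2\;,\nonumber\\
X'=\cF_X&=[\zeta-10nV+\tfrac23W-hX]\,X-12+W^2\;,\label{sys}
\end{align}
with
\begin{gather}
H=10+3nV^2+2VW-\tfrac56W^2-4\rho\epsilon WX+c_1\epsilon X^2\;,\qquad
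\Theta=-\tfrac53W^2+4\rho\epsilon WX+c_2\epsilon X^2\;,\nonumber\\
h=\tfrac49+8\epsilon-\tfrac{40}{3}n\;,\qquad
c_1=\tfrac13(20-13\rho)\;,\qquad c_2=\tfrac13(40-11\rho)\;.
\end{gather}
In case (a) the variable $X$ and its equation are omitted. In case (b),
$0<c_1<\frac73$ and $8.4<c_2<9.7$.

\subsection{The running of the mass couplings.}
We use the effective potential for constant $\Phi$ in the Landau gauge.
Let $\cP$ be the transverse projector, $\Pi$ the projector on the
components $\phi_i$, and $d$ the map from $A_\mu$ to the linearized
$F_i$. The fluctuations of $\Phi$ have the kernel $p^2+U''$. Integrating
them out leaves the transverse gluon kernel
\begin{equation}
p^2+\mathcal{M}+\cP\mathcal{K}\cP+m^2d^\dagger(p^2+U'')^{-1}d\;,\qquad
\mathcal{M}^{ab}=g^2f^{ace}f^{bde}\,\Phi^c\cdot\Phi^d\;,\qquad
\mathcal{K}^{bc}_{\mu\nu}=img\,f^{abc}\phi^a_{\mu\nu}\;.
\end{equation}
We have $d^\dagger d=p^2\cP$, and the angular average of
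$dd^\dagger/p^2$ is $\frac12\Pi$. The term of order $p^{-4}$ in the
logarithm of the superdeterminant is then $-\Sigma/2p^4$, with
\begin{equation}
\Sigma=\Str(U'')^2+\Tr\big[\cP(\mathcal{M}+\mathcal{K}+m^2)\cP\big]^2+m^2\Tr\Pi U''\;.
\end{equation}
Including the Landau gauge anomalous dimension of $\Phi$,
\begin{equation}
\dot U=\frac{\Sigma}{32\pi^2}-3Ca\,\Phi\cdot\frac{\p U}{\p\Phi}\;.\label{Udot}
\end{equation}

Define $t_1,t_2$ by $\ell^{aacd}=t_1\delta^{cd}$ and
$\ell^{acad}=t_2\delta^{cd}$, so that
\begin{equation}
t_1=Nu-nV-W\;,\qquad t_2=u-\tfrac12(1-n)V+\tfrac12W\;.
\end{equation}
The quartic part $U_4$ of $U$ has the Hessian
$g^2C[\frac12\delta_{IJ}\ell^{abcd}\Phi^c\cdot\Phi^d+\ell^{acbd}\Phi^c_I\Phi^d_J]$.
The traces that we need are
\begin{gather}
\Str U_4''=g^2C\,t_2\Phi^2\;,\qquad
\Tr\Pi U_4''=g^2C\,(3t_1\Phi^2+t_2\phi_i^2)\;,\nonumber\\
\Tr\cP\mathcal{M}=3g^2C\,\Phi^2\;,\qquad
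\Tr(\cP\mathcal{K})^2=-m^2g^2C\,\phi_i^2\;.
\end{gather}
The part of $\Sigma$ quadratic in $\Phi$ is therefore
$m^2g^2C\,[(6+2k_1t_2)\Phi^2-\phi_i^2+(2k_3+1)(3t_1\Phi^2+t_2\phi_i^2)]$.
With $\dot m=-b_0am$, equation (\ref{Udot}) gives
\begin{equation}
k_3'=\Delta k_3+t_2-1\;,\qquad
k_1'=\Delta k_1+6t_1k_3+3t_1+6\;,\qquad\Delta=2t_2+6-\omega\;.\label{kflow}
\end{equation}

\section{Reduction of the couplings.}
We look for a solution of the renormalization group equations of the form
\begin{equation}
\Lambda=aC\,(\ell_0+\ell_1a+\ell_2a^2+\ldots)\;.\label{series}
\end{equation}
This is the problem posed in the last section of \cite{c2}.

\begin{itemize}
\item[Theorem I] Let the gauge group be compact and simple, and let
$b_0>0$.

(i) Suppose that its Lie algebra is not that of $SU(2)$, or that
$T_FN_f\ge2$. Then there is a solution (\ref{series}) to all orders, with
real coefficients. The tensor $\ell_0$ makes the quartic potential of the
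commuting fields strictly positive, and it determines all $\ell_j$
uniquely.

(ii) For $SU(2)$ with $T_FN_f\le\frac32$, that is, with at most three
fundamental flavors, there is no real solution (\ref{series}). Every real
solution of the one loop equation (\ref{beta}) diverges at a finite
scale.
\end{itemize}

The $L$ loop term of $\dot\Lambda$ is a real homogeneous polynomial of
degree $L+1$ in $a$ and $\Lambda$. Inserting (\ref{series}), we find
$\cF(\ell_0)=0$ and, for $j\ge1$,
\begin{equation}
[\,J+j(12-\omega)\,]\,\ell_j=\mbox{a real polynomial in }\ell_0,\ldots,\ell_{j-1}\;,
\label{rec}
\end{equation}
where $J$ is the Jacobian of $\cF$ at $\ell_0$. To prove (i) it is
enough to find a real zero with positive potential at which $J+z$ is
invertible for all $z\ge0$. The next three subsections do this in the
cases (\ref{cases}), and the fourth treats $SU(2)$.

\subsection{Existence of the leading coefficient.}
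We solve $\cF_V=0$ by
\begin{equation}
\zeta=(1+2n)V-2W+\frac{20+\Theta}{V}\;,\qquad u=\frac{\zeta+\omega}{12}\;,
\end{equation}
and consider the remaining equations in the box
\begin{equation}
2\le V\le4\;,\qquad0\le W\le\tfrac13\;,\qquad0\le X\le2\;.\label{box}
\end{equation}
In this box $V+20/V\ge9$, $0<H<17.7$ and
$-0.19+8.4\epsilon X^2\le\Theta\le4.3$. In case (a), $\Theta\le0$.
Consequently
\begin{equation}
\zeta\ge8.23+2.1\epsilon X^2\;,\qquad u>1.07\;,\qquad0<nH/u<16.6\,n\;.\label{bounds}
\end{equation}
We examine the three pairs of faces.

\emph{The faces of $V$.} We have
\begin{equation}
\frac{\cF_u}{u}=\frac{2(20+\Theta)}{3V}-\frac{4-10n}{3}V+\frac23W-\frac\omega3+\frac{nH}{u}\;.
\end{equation}
At $V=2$ this is at least $4-\frac\omega3+\frac23W-\frac59W^2$, which is
positive because $\omega<12$. At $V=4$, using $\omega\ge\frac{14}3$, it
is at most $-\frac{10}{3}+\frac16\Theta+30n$. This is below $-0.3$ in
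case (a) and below $-0.1$ in case (b).

\emph{The faces of $W$.} At $W=0$, $\cF_W<0$. At $W=\frac13$,
\[
3\cF_W\ge8.23-\tfrac{11}{18}-6-\epsilon\,(4X+0.57X^2)>0.5\;.
\]

\emph{The faces of $X$, in case (b).} At $X=0$, $\cF_X<0$. At $X=2$,
\[
\tfrac12\cF_X\ge(1-8n)V+\frac{20+\Theta}{V}-\tfrac43W-2h-6
\ge1.57-7.6\epsilon-\tfrac{16}{3}n>0.3\;,
\]
where we used that $(1-8n)V+20/V$ decreases on $[2,4]$.

The Poincar\'e--Miranda theorem \cite{pm} states that a continuous map on
a box has a zero if each component has opposite signs on the
corresponding pair of faces. Hence (\ref{sys}) has a zero inside
(\ref{box}). We call it $\ell_0$.

\subsection{Positivity of the potential.}
For commuting fields, $\Phi^a\cdot\Phi^b$ is a sum of matrices $y^ay^b$.
It therefore suffices to show that $\ell_0^{abcd}y^ay^bz^cz^d>0$ for unit
vectors $y,z$.

With $C=1$, the matrix ${\rm ad}\,y$ has Hilbert--Schmidt norm one. Its
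squared operator norm is at most the squared length $1/h^\vee$ of a long
root, and the dual Coxeter number satisfies $h^\vee\ge3$ for the groups
in (\ref{cases}). The contraction of $R$ is $|[y,z]|^2\le\frac13$. The
contraction of $d_A$ is an average of traces of two factors
${\rm ad}\,y$ and two factors ${\rm ad}\,z$, each at most $\frac13$. Thus
\begin{equation}
\ell_0^{abcd}y^ay^bz^cz^d\ge u-nV-\tfrac13W-X\big(\tfrac13-\tfrac56n\big)\;.
\end{equation}
The right side exceeds $1.07-0.4-\frac19>0$ in case (a), where $X$ is
absent. It exceeds $1.07-\frac79-\frac73n>0$ in case (b).

\subsection{Extension to all orders.}
We compute $J$ in the variables $(u,V,W,X)$, using $\cF=0$ to simplify
the diagonal. From (\ref{box}) and (\ref{bounds}),
\begin{align*}
J_{uu}&=8u-nH/u\in[6.4u,8u]\;,&
J_{uV}&=-2(1-n)u+6n^2V+2nW\le-1.51u\;,\\
J_{uW}&=2u+n(2V-\tfrac53W-4\rho\epsilon X)\in[0,2.75u]\;,&
|J_{uX}|&=n\epsilon|2c_1X-4\rho W|\le0.08u\;,\\
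J_{Vu}&=12V\;,&
J_{VV}&=(20+\Theta)/V-(1+2n)V>0\;,\\
J_{VW}&=2V+\tfrac{10}3W-4\rho\epsilon X\in[0,2V+1.12]\;,&
J_{VX}&=-\epsilon(4\rho W+2c_2X)\in[-4.06,0]\;,\\
J_{Wu}&=12W\;,\quad J_{WV}=2nW\;,&
J_{Xu}&=12X\;,\quad J_{XV}=-10nX\;.
\end{align*}
The lower right block of $J+z$, for $z\ge0$, is
$\left(\begin{smallmatrix}p&-r\\ s&q\end{smallmatrix}\right)$ with
\begin{align*}
p&=z+\zeta+2nV-\tfrac{11}3W-4\epsilon X\ge6.2\;,&
r&=\epsilon(4W+\tfrac43\rho X)\in[0,0.49]\;,\\
s&=\tfrac23X+2W\in[0,2]\;,&
q&=z+(12-W^2)/X-hX\ge3.45\;.
\end{align*}
This block is invertible. Moreover $X>\frac12$, since the bracket in
$\cF_X$ is less than $20$. Applying the inverse block to the columns
$(J_{Wu},J_{Xu})$ and $(J_{WV},J_{XV})$ gives vectors $\alpha$ and
$\beta$ with
\begin{align*}
\alpha_1&=\frac{12(qW+rX)}{pq+rs}\in[0,1.2]\;,&
\alpha_2&=\frac{12(pX-sW)}{pq+rs}\in[0,7]\;,\\
|\beta_1|&=\frac{2n|qW-5rX|}{pq+rs}\le0.04\;,&
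|\beta_2|&=\frac{2n(sW+5pX)}{pq+rs}\le0.49\;.
\end{align*}
In case (a) the same bounds hold with $r=\alpha_2=\beta_2=0$. The Schur
complement $S$ of this block obeys
\begin{align*}
S_{11}&=z+J_{uu}-J_{uW}\alpha_1-J_{uX}\alpha_2\in[z+2.5u,\,z+8.6u]\;,\\
S_{12}&=J_{uV}-J_{uW}\beta_1-J_{uX}\beta_2\le-1.36u\;,\\
S_{21}&=J_{Vu}-J_{VW}\alpha_1-J_{VX}\alpha_2\ge17.8\;,\\
S_{22}&=z+J_{VV}-J_{VW}\beta_1-J_{VX}\beta_2\ge z-2.4\;.
\end{align*}
If $S_{22}\ge0$, then $\det S>0$. Otherwise $z<2.4$ and
$S_{11}S_{22}\ge-(8.6u+z)(2.4-z)\ge-20.7u$, while
$-S_{12}S_{21}\ge24.2u$. Again $\det S>0$. Hence $J+z$ is invertible.

For $SO(8)$, quark loops can generate the two additional couplings at
higher orders. These are the traceless totally symmetric tensors $T'$
associated with the two primitive quartic invariants. They are supported
on the three $35$-dimensional components, where $R=\frac13$. By
(\ref{Q2}), $JT'=(\zeta-10nV+\frac23W)T'$. This eigenvalue is positive,
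so (\ref{rec}) is uniquely solvable in these directions too.

\subsection{The group $SU(2)$.}
Here $T=0$ and $R=\frac12(E-I)$, so we may take $\ell=uE+vI$. Equations
(\ref{flow}) and (\ref{Q2}) give
\begin{equation}
u'=8u^2+8uv+3v^2-\omega u+3\;,\qquad v'=7v^2+12uv-\omega v+3\;,
\end{equation}
with $\omega=\frac{14}3+\frac43T_FN_f$. The combination $L=3u+v$
satisfies
\begin{equation}
L'=\Big(L-\frac\omega2\Big)^2+15(u+v)^2+12-\frac{\omega^2}{4}\;.
\end{equation}
If $T_FN_f\le\frac32$, then $\omega\le\frac{20}3<4\sqrt3$. There is then
no real zero, and no real solution exists for a $\tau$ interval longer
than $\pi(12-\omega^2/4)^{-1/2}$. This proves (ii).

If $T_FN_f\ge2$, then $\omega\ge\frac{22}3$, and substitution shows that
\begin{equation}
v=-\sigma\;,\qquad u=\tfrac34(\sigma+\sigma^{-1})\;,\qquad
\sigma=\tfrac14\big(\omega-\sqrt{\omega^2-48}\big)
\end{equation}
is a zero. Here $\omega=2\sigma+6/\sigma$ and $\sigma^2<1.6$. The
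potential is positive because $u>0$ and $u+v=(3-\sigma^2)/4\sigma>0$.
Finally $\Tr J=9/\sigma-5\sigma>0$ and
$\det J=2(3-\sigma^2)(7\sigma^2+3)/\sigma^2>0$, so $J+z$ is invertible
for $z\ge0$. This completes the proof of Theorem I.

\medskip
Let us comment on the result. On the trajectory (\ref{series}) the
tensor coupling vanishes in the ultraviolet together with $a$, and the
three loop anomalous dimensions of \cite{fg} become series in $a$ alone.
Since $\cF(0)\ne0$, the coefficient $\ell_0$ cannot be zero, as observed
in \cite{c2}. We do not claim that it is the only real zero of $\cF$.
For $SU(3)$ without quarks, one can check by substitution in (\ref{sys})
that
\begin{equation}
\ell_0\simeq1.177\,E-0.359\,I-0.204\,R\;.
\end{equation}
The absence of index loops is what allows $u$ to be of order one for
arbitrarily large $N$. The other three equations then involve the large
number $\zeta$ in place of $-\omega$.

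\subsection{The mass couplings.}
The parameters $k_1$ and $k_3$ multiply operators of dimension two. They
may be left free without affecting Theorem I. They can also be reduced,
with the following outcome.

\begin{itemize}
\item[Theorem II] On the trajectory of Theorem I, suppose that
$\Delta+j(12-\omega)\ne0$ for $j=0,1,2,\ldots$, with $\Delta$ evaluated
at $\ell_0$. Then the equations for $k_1$ and $k_3$ have a unique
solution in powers of $a$. Its leading terms are
\begin{equation}
k_3=\frac{1-t_2}{\Delta}\;,\qquad
k_1=-\frac{3t_1(8-\omega)}{\Delta^2}-\frac6\Delta\;.\label{ksol}
\end{equation}
For $N_f=0$ the hypothesis holds for every group other than $SU(2)$. In
that case $k_1+k_3<-1$, so that the propagator (\ref{prop}) has a
tachyonic pole.
\end{itemize}

In the $\MSbar$ scheme the equations for $m^2$, $k_1m^2$ and $k_3m^2$ are
linear to all orders, by dimensional analysis. By (\ref{kflow}), the
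coefficient of $a^j$ in $(k_1,k_3)$ is fixed by a triangular system with
both diagonal entries equal to $\Delta+j(12-\omega)$. For $j=0$ this
gives (\ref{ksol}).

Now let $\omega=\frac{14}{3}$. The equation $\cF_u=0$ says that
$8u+nH/u=\omega+2(1-n)V-2W\le\frac{38}3$. It also gives
\begin{equation}
\Delta=\frac{11}{3}-2u-\frac{nH}{2u}
=\frac{11}{3}-\frac14\Big(8u+\frac{nH}{u}\Big)-\frac{nH}{4u}\;.
\end{equation}
With (\ref{bounds}) we get $\frac12-\frac{1.66}{4}<\Delta<\frac53$, so
$\Delta>0$ and the hypothesis holds. Furthermore $t_1>7$ and
$t_2=\frac12\Delta-\frac23>-1$. Hence
$k_1+k_3=-10t_1/\Delta^2-(5+t_2)/\Delta<-25$, which proves the theorem.

\section{A first order action without tensor coupling.}
The action (\ref{scl}) thus has two limitations. For $SU(2)$ with few
quarks it is not asymptotically free, and without quarks its complete
reduction along our trajectory is tachyonic. We now remove both by
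changing the mass operator at cubic and higher order in the gauge field.

\subsection{The model at the classical level.}
Let $\sigma^0_{\mu\nu}=\delta_{\mu\nu}$, and let $\sigma^r_{\mu\nu}$,
$r=1,2,3$, be the self-dual 't Hooft symbols. For an adjoint vector field
$B_\mu$ and $A=0,\ldots,3$ we put
\begin{equation}
\cD_AB=\sigma^A_{\mu\nu}D_\mu B_\nu\;,\qquad
F^+_r=\tfrac12\sigma^r_{\mu\nu}F_{\mu\nu}\;.
\end{equation}
The operator $\cD$ is familiar from instanton deformations and
topological field theory \cite{ahs}. It is the Weyl operator acting on two
flavors, written in tensor components, and
$\cD\cD^\dagger=-D^2+O(gF)$. With commuting adjoint fields $B_\mu,\oB_A$
and anticommuting ones $G_\mu,\oG_A$, consider
\begin{equation}
S'=\int d^4x\Big[\tfrac14F^2+i\oB_A\cD_AB-i\oG_A\cD_AG-i\theta\,\oB_rF^+_r
+\tfrac12MB_\mu B_\mu+\tfrac12K_0\oB_0\oB_0+\tfrac12K\oB_r\oB_r\Big]\;.
\label{sprime}
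\end{equation}
We define $m^2=M\theta^2$, $\kappa_0=K_0/\theta^2$, $\kappa=K/\theta^2$
and $\hat\kappa={\rm diag}(\kappa_0,\kappa,\kappa,\kappa)$.

The action is gauge invariant, polynomial, and quadratic in the new
fields. Integrating them out gives exactly
\begin{equation}
\int d^4x\Big[\tfrac14F^2+\tfrac12m^2F^+\big(\cD\cD^\dagger+m^2\hat\kappa\big)^{-1}F^+\Big]
+\tfrac12\Tr\ln\big[1+m^2\hat\kappa\,(\cD\cD^\dagger)^{-1}\big]\;.\label{nonloc}
\end{equation}
For $m=0$ this is the Yang-Mills action. For $\hat\kappa=0$ its quadratic
part is that of $\frac14F^2-\frac14m^2F(D^2)^{-1}F$. In general the gluon
propagator is (\ref{prop}) with $k=\kappa$.

\subsection{The model at the quantum level.}
\begin{itemize}
\item[Theorem III] Let the gauge group be compact and simple, and let
$b_0>0$. The action (\ref{sprime}), with quarks and a linear covariant
gauge fixing, is renormalizable to all orders. Its only marginal
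coupling is $g$, whose $\beta$-function is unchanged by the new fields.
In a mass independent scheme, the equations for $\kappa$ and $\kappa_0$
have a unique solution in powers of $a$, and
\begin{equation}
\kappa=\frac{C(3C+b_0)}{b_0(4C+b_0)}+O(a)\;,\qquad
\kappa_0=\frac{3C^2}{b_0(4C+b_0)}+O(a)\;.\label{kappas}
\end{equation}
\end{itemize}

The matrix $\sigma^A_{\mu\nu}p_\mu$ is $|p|$ times an orthogonal matrix.
The new fields thus have propagators of order $1/p$ and dimension
$\frac32$. The parameter $\theta$ has dimension $\frac12$, and $M,K,K_0$
have dimension one. We treat these parameters as insertions, so that the
counterterms are polynomial in them \cite{weinberg}. Every graph
conserves the number of $G$ fields, as well as the charge
\begin{equation}
q(\oB)=1\;,\qquad q(B)=q(\theta)=-1\;,\qquad q(M)=2\;,\qquad q(K)=q(K_0)=-2\;.
\end{equation}

We use the standard result of algebraic renormalization for a simple
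gauge group with matter in a linear representation \cite{alg}. The only
possible obstruction to the Slavnov--Taylor identity is the
Adler--Bardeen anomaly. In its absence, the counterterms are gauge
invariant polynomials of dimension at most four, together with BRST
exact terms that redefine the fields and sources. The anomaly is absent
here by charge conjugation, since the adjoint is real and the quarks are
vectorlike.

A monomial with three new fields has dimension at least $\frac92$, so
that \emph{no cubic or quartic coupling can arise}. A color singlet with
one new field needs a field strength, and the only neutral rotation
invariant one is $\theta\oB_rF_r^+$. With two new fields and one
derivative we have the four terms $\oB_0\cD_0B$, $\oB_r\cD_rB$,
$\oG_0\cD_0G$ and $\oG_r\cD_rG$, which are absorbed in the normalizations
of the fields. With two new fields and no derivative we have $MB_\mu^2$,
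and $\oB_0^2$ or $\oB_r^2$ multiplied by $K$, $K_0$ or $\theta^2$. Up to
constants and total derivatives, the remaining invariants are those of
the Yang-Mills theory with quarks. Besides rescalings, the only field
redefinition with the right dimension and charge is
$B_\mu\to B_\mu+y\theta A_\mu$.

The action (\ref{sprime}) is therefore renormalizable. For
$\theta=M=K=K_0=0$ the loops of $B$ and $G$ cancel graph by graph, so the
$\beta$-function of $g$ is unchanged. The same list shows that, to all
orders, $\theta$ and $M$ run multiplicatively and $K,K_0$ obey linear
equations with a source proportional to $\theta^2$. It remains to find
these equations at one loop.

\subsection{The one loop coefficients.}
We work in the Landau gauge, where the Weyl fields need no wave function
renormalization at one loop. Put $B_\mu=B'_\mu+\theta A_\mu$. The term
$\theta\oB_0\,\p_\mu A_\mu$ is absorbed in the multiplier of the gauge
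condition, and for $M=0$ the dependence on $\theta$ reduces to the vertex
\begin{equation}
\tfrac i2\theta\,\oB_r^a\sigma^r_{\mu\nu}O^a_{\mu\nu}\;,\qquad
O^a_{\mu\nu}=gf^{abc}A^b_\mu A^c_\nu\;.
\end{equation}
Let $\mathcal{I}=g^2\int d^4k/(2\pi)^4k^4$ be the logarithmic divergence,
so that $\dot{\mathcal{I}}=-2a$ when it is cut off below at $\mu$.

Two graphs contribute to the $\oB A$ two point function. The first
contains the three gluon vertex and gives
$\langle O_{\mu\nu}\rangle=-(1+\frac14)C\mathcal{I}F_{\mu\nu}$. The two
terms come from the magnetic and the convective coupling to the external
gluon. The second contains a $B'$ line. After the angular average it adds
to $\cD_AB'$ the term
\begin{equation}
\theta C\mathcal{I}\,\sigma^A_{\mu\nu}\sigma^s_{\lambda\nu}\sigma^s_{\alpha\beta}
\Big[\tfrac13\delta_{\mu\beta}\p_\lambda
+\tfrac1{12}(\delta_{\lambda\beta}\p_\mu+\delta_{\lambda\mu}\p_\beta)\Big]A_\alpha
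=\theta C\mathcal{I}\times\begin{cases}-\frac14F^+_r\;,&A=r\;,\\[2pt]
\frac34\p_\mu A_\mu\;,&A=0\;.\end{cases}
\end{equation}
The total divergence is
$i\theta C\mathcal{I}(-\frac32\oB_rF_r^++\frac34\oB_0\p_\mu A_\mu)$. It is
cancelled by $y=-\frac34C\mathcal{I}$ and
$Z_\theta Z_A^{1/2}=1-\frac94C\mathcal{I}$. Since
$Z_A=1+(b_0-\frac32C)\mathcal{I}$ in the Landau gauge,
\begin{equation}
\dot\theta=-(3C+b_0)\,a\,\theta\;,\qquad\dot M=-6Ca\,M\;.\label{theta}
\end{equation}
The second equation is the usual running of an adjoint fermion mass. As a
check, for $b_0=3C$ the two exponents agree. This is required in
supersymmetric Yang-Mills theory, where the corresponding operators lie
in one multiplet.

For $K$ and $K_0$ we take $\oB$ constant, with $M=0$. Let
$\mathcal{N}^{bc}_{\mu\nu}=gf^{abc}\oB^a_A\sigma^A_{\mu\nu}$, and let
$\mathcal{N}_+$ be its part with $A=r$. The $B'$ propagator is
$[K\cP+K_0(1-\cP)]/p^2$, so the transverse gluon kernel is
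\[
p^2+i\theta\,\cP\mathcal{N}_+\cP+\cP\mathcal{N}[K\cP+K_0(1-\cP)]\mathcal{N}^T\cP/p^2\;.
\]
In the notation of section III B,
\begin{equation}
\Sigma=-g^2C\big[2\theta^2\oB_r^2+2K(2\oB_r^2+3\oB_0^2)+2K_0\oB_r^2\big]\;,
\end{equation}
and $\frac12\dot K\oB_r^2+\frac12\dot K_0\oB_0^2=\Sigma/32\pi^2$. The
homogeneous part has the eigenvalues $-6Ca$ and $2Ca$, which are the known
values for scalar and tensor fermion bilinears. Together with
(\ref{theta}) we find
\begin{equation}
\dot\kappa=2a\,[(C+b_0)\kappa-C\kappa_0-C]\;,\qquad
\dot\kappa_0=2a\,[(3C+b_0)\kappa_0-3C\kappa]\;.\label{kapflow}
\end{equation}
The stationary point is (\ref{kappas}). The matrix in the brackets has
the eigenvalues $b_0$ and $4C+b_0$. The coefficient of $a^j$ in
$(\kappa,\kappa_0)$ is therefore fixed by a linear system with
eigenvalues $(j+1)b_0$ and $4C+(j+1)b_0$, which never vanish. This proves
Theorem III.

The reduced model depends only on $g$ and $m$, with
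$\mu\,dm^2/d\mu=-(12C+2b_0)a\,m^2$ at one loop. Both leading coefficients
in (\ref{kappas}) are positive, so for $m^2>0$ there is no tachyon at
tree level, and the classical mass term in (\ref{nonloc}) is nonnegative
for every gauge field. Without quarks, $\kappa=\frac{60}{253}$ and
$\kappa_0=\frac{27}{253}$ at leading order for every gauge group.

\section{Conclusion and outlook.}
The tensor coupling of the action (\ref{scl}) can be eliminated to all
orders in favor of the gauge coupling, for every compact simple group and
every asymptotically free quark content, except for $SU(2)$ with at most
three flavors. There it is impossible. The first order action
(\ref{sprime}) keeps the main properties established in \cite{c1,c2}:
it is local, polynomial, gauge invariant and renormalizable, and its
massless limit is Yang-Mills theory. In addition it is asymptotically
free without any tuning, it remains Gaussian in the auxiliary fields at
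the quantum level, and it has a reduction to $g$ and $m$ for every group.

Some limitations should be kept in mind. The series above are formal.
The Landau pole is a statement about the one loop flow. The action
(\ref{sprime}) is invariant under rotations but not under reflections,
and we make no claim of unitarity for it. In both models the propagator
(\ref{prop}) has a massless pole next to the massive one whenever
$k\ne0$.

It would be interesting to find out whether $m$ can be generated
dynamically, a question raised in \cite{c2}. An effective potential for
the mass operator can now be studied as a series in a single coupling.

\end{document}
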